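\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Endurance-Limited Experts:\\ Mistake Bounds and Adaptive Covering Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic learner predicts bits with the advice of $n$ experts, one of which errs at most $\ell$ times. The \emph{Binomial Weights} algorithm makes at most $B(n,\ell)$ mistakes, where $B(n,\ell)$ is the largest $t$ with $2^t\le n\sum_{i\le\ell}\binom ti$. It has been open how close this bound is to the optimum when $\ell$ grows with $n$. An equivalent problem is to find the minimum size of an \emph{adaptive covering code} of length $t$ and radius $\ell$, that is, to solve the \emph{pathological liar game}. For a radius linear in $t$, the best known codes exceed the sphere-covering bound by a factor of order $\sqrt{\log\log t}$.

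We determine this minimum size up to an absolute constant factor for all parameters. For $t>2\ell$ it is $\Theta\big(2^t/\sum_{i\le\ell}\binom ti+\log(t-2\ell)\big)$, and for $\ell=o(t)$ it is asymptotically equal to the sphere-covering bound. It follows that Binomial Weights is optimal up to one mistake for $\ell\le c\log n$, up to a constant number of mistakes for $\ell=O(\log n)$, and up to a constant factor in the number of experts for $\ell\le4^{(1-\epsilon)n}$. In particular, the optimal mistake bound is $2\ell+(2+o(1))\sqrt{\ell\ln n}$ for $\log n\ll\ell\le4^{(1-\epsilon)n}$. The base $4$ cannot be improved, since for $\ell\ge4^n$ the optimum is $2\ell+\Theta(2^n)$. Every expert can be viewed as a cell of an endurance-limited memory.
\end{abstract}

\section{Introduction}
\emph{Prediction with expert advice} is one of the basic models of online learning \cite{LW94,V90}. In every round $n$ experts predict a bit, the learner makes its own prediction, and the outcome is revealed. It is promised that some expert errs at most $\ell$ times. Let $M(n,\ell)$ be the smallest number of mistakes that a deterministic learner can guarantee. Weighted majority voting gives $M(n,\ell)\le2\ell+O(\log n+\sqrt{\ell\log n})$. The sharper bound $M(n,\ell)\le B(n,\ell)$ is achieved by the Binomial Weights algorithm of Cesa-Bianchi, Freund, Helmbold, and Warmuth \cite{CFHW96}.

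Lower bounds on $M(n,\ell)$ lead to a coding problem. In order to force $t$ mistakes, an adversary has to split the experts $t$ times so that, whatever the outcomes are, some expert ends with at most $\ell$ errors. This is the pathological liar game of Ellis, Ponomarenko, and Yan \cite{EPY05}. A winning strategy is a covering code of length $t$ and radius $\ell$ whose codewords may depend causally on the word being covered. The bound $B(n,\ell)$ is the sphere-covering bound for these codes.

For fixed $\ell$ the sphere-covering bound is known to be asymptotically tight \cite{CFHW96,EPY05}. For growing $\ell$, the known constructions lose a factor that tends to infinity with $t$ \cite{CFHW96,CE10}. The goal of this paper is to remove this loss and to find exactly when the bound fails.

The count behind the sphere-covering bound also appears in the study of \emph{endurance-limited memories} (\emph{ELM}) by Chee, Horovitz, Vardy, Vu, and Yaakobi \cite{CHVVY21}. In that model $n$ cells are written $t$ times, and no cell may be programmed more than $\ell$ times. Those authors record the writes in a $t\times n$ table and note that a column can take only $\sum_{i\le\ell}\binom ti$ values. They attain the resulting bound on the sum-rate by dividing the cells, on every write, according to the number of admissible continuations of their columns \cite[Th.~4]{CHVVY21}. We view an expert as a cell that is programmed whenever it errs, and we split the cells by the same count. In a large memory the required proportions can be met almost exactly. In our problem a single cell may matter, and the main task is to control the rounding errors.

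Small cases show that these errors cannot be ignored. For two experts, $M(2,\ell)=B(2,\ell)=2\ell+1$. For three experts, $B(3,\ell)-2\ell$ grows like $\sqrt\ell$. However, three experts can be split in only four ways, and a learner can exploit this to make at most $2\ell+4$ mistakes. We will show that, up to a constant factor in the number of experts, a shortage of splits is the only reason for the counting bound to fail.

Section~\ref{sec:def} defines the two problems and reviews earlier results. In Section~\ref{sec:size} we determine the size of adaptive covering codes. Section~\ref{sec:comp} compares $M(n,\ell)$ with $B(n,\ell)$, and Section~\ref{sec:conc} lists the questions that remain.

\section{Definitions and Preliminaries}\label{sec:def}
Logarithms are binary unless written $\ln$. The weight of a binary word $a$ is $|a|$, concatenation is written $ac$, and $\varnothing$ is the empty word. For integers $t,\ell\ge0$ and real $n\ge1$, let
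\[
V(t,\ell)=\sum_{i=0}^{\ell}\binom ti,\qquad S(t,\ell)=\frac{2^t}{V(t,\ell)},\qquad B(n,\ell)=\max\{t: S(t,\ell)\le n\}.
\]
We write $d=t-2\ell$ throughout. Implied constants are absolute unless a subscript indicates otherwise.

\begin{definition}\label{def:code}
An $(n,t,\ell)$ \textbf{adaptive covering code} consists of maps $\mathcal E_j:\{0,1\}^{j-1}\to\{0,1\}^n$, $1\le j\le t$, with the following property. For every $b\in\{0,1\}^t$ there is $k\in\{1,\ldots,n\}$ such that $\mathcal E_j(b_1,\ldots,b_{j-1})_k\ne b_j$ for at most $\ell$ values of $j$. The smallest $n$ for which such a code exists is denoted by $K(t,\ell)$.
\end{definition}

We describe a code as a strategy in a game with $n$ \emph{cells}. In round $j$ the \emph{encoder} chooses a \emph{split} $x\in\{0,1\}^n$, and then an opponent chooses an \emph{answer} $b_j$. Cell $k$ is \emph{programmed} if $x_k\ne b_j$. The \emph{history} of a cell is the binary word with ones at the rounds in which it was programmed. The encoder wins if, after $t$ rounds, some history has weight at most $\ell$. Two cells that always receive opposite bits show that $K(t,\ell)\le2$ for $t\le2\ell+1$. Hence we only study $t>2\ell$.

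\begin{definition}
A \textbf{deterministic learner} receives in each round a vector of advice $x\in\{0,1\}^n$, outputs a bit that depends on $x$ and on the past, and is then told the outcome $b$. Expert $k$ errs if $x_k\ne b$. The \textbf{optimal mistake bound} $M(n,\ell)$ is the least $M$ such that some learner makes at most $M$ mistakes on every finite sequence on which some expert errs at most $\ell$ times.
\end{definition}

The following connection is standard.

\begin{proposition}\label{prop:equiv}
$M(n,\ell)\ge t$ if and only if $K(t,\ell)\le n$.
\end{proposition}
\begin{IEEEproof}
Given an $(n,t,\ell)$ code, present its splits as advice and let every outcome contradict the learner. This forces $t$ mistakes, and some expert errs at most $\ell$ times.

If there is no such code, then the opponent has a winning strategy, because the game is finite. The learner simulates a play of this strategy. It predicts the complement of the answer that the strategy gives to the current advice, and it appends the round to the play only if the prediction was wrong. After $t$ mistakes every expert would have more than $\ell$ errors. Thus the learner makes fewer than $t$ mistakes.
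\end{IEEEproof}

We use Hoeffding's inequality \cite{H63} in the following form. Let a word be uniformly distributed either on $\{0,1\}^t$ or on the words of a given weight, and let $X$ be its weight on $r$ fixed coordinates. Then for $x\ge0$,
\begin{equation}\label{eq:hoeff}
\Pr(X-\mathbb EX\ge x)\le e^{-2x^2/r},\qquad \Pr(\mathbb EX-X\ge x)\le e^{-2x^2/r}.
\end{equation}
The next lemma collects routine binomial estimates. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:binom}
Let $t>2\ell$.
\begin{enumerate}
\item $V(t,\ell)\le\frac td\binom t\ell$.
\item $S(t,\ell)\le\big(1-\frac d{2t}\big)S(t+1,\ell)$.
\item $\max\{2,e^{d^2/(2t)}\}\le S(t,\ell)\le4e^{2d^2/t}$. In particular, $S(t,\ell)<30$ if $d^2\le t$.
\item For $n\ge5$, $B(n,\ell)-2\ell=\Theta(\log n+\sqrt{\ell\log n})$. If $n\to\infty$ and $\ell/\log n\to\infty$, then $B(n,\ell)=2\ell+(2+o(1))\sqrt{\ell\ln n}$.
\end{enumerate}
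\end{lemma}

\subsection{Related Work}
Sums of binomial coefficients were used as weights by Berlekamp \cite{B64} for error correction with feedback, which is the packing counterpart of our problem. Spencer \cite{S92} solved that problem for a fixed number of errors by balancing these weights. Cesa-Bianchi et al.\ \cite{CFHW96} brought the weights to online learning and proved $M(n,\ell)\le B(n,\ell)$. By adapting Spencer's argument, they showed that their algorithm is essentially optimal when $n$ is sufficiently large in terms of $\ell$. For general parameters they used a nonadaptive covering, which corresponds to $K(t,\ell)\le(1+\ln V(t,\ell))S(t,\ell)$, together with the bound $M(n,\ell)\ge2\ell+\lfloor\log n\rfloor$ from \cite{LW94}. Filmus, Hanneke, Mehalel, and Moran \cite{FHMM23} proved that the optimal expected number of mistakes of a randomized learner is $M(n,\ell)/2+O(\sqrt{M(n,\ell)})$.

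For the pathological liar game, Ellis et al.\ \cite{EPY05} proved $K(t,\ell)=(1+o(1))S(t,\ell)$ for fixed $\ell$. The closest earlier result is due to Cooper and Ellis \cite{CE10}. By analyzing a deterministic random walk, they showed that for fixed $f\in(0,1/2)$ and $\ell=\lfloor ft\rfloor$,
\begin{equation}\label{eq:CE}
K(t,\ell)=O\Big(\frac{\sqrt{\log\log t}}{1-2f}\Big)\cdot S(t,\ell).
\end{equation}
To the best of our knowledge, this is the best previous bound for a linear radius.

The game is also a one-sided vector balancing game in the sense of Spencer \cite{S77}. The pairing strategy in our converse part is classical in that area; see B\'ar\'any \cite{B79}. With an unbounded number of rounds the value of the game is of order $2^n$ \cite{BL25}, so the limit $\ell\to\infty$ with $n$ fixed is not new. Finally, the device of counting only the paths that stay within barriers is borrowed from branching random walks \cite{Br78}.

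\subsection{Our Contribution}
Theorem~\ref{thm:main} determines $K(t,\ell)$ up to an absolute constant factor for all $t>2\ell$. It removes both the factor $\sqrt{\log\log t}$ and the factor $1/(1-2f)$ from \eqref{eq:CE}, at the price of an additive logarithmic term which is unavoidable. Theorem~\ref{thm:small} extends the asymptotic formula $K\sim S$ from fixed $\ell$ to all $\ell=o(t)$. Theorem~\ref{thm:mistake} gives the consequences for online learning. They include the exact constant in the second-order term of $M(n,\ell)$ for a range of $\ell$ that is exponential in $n$.

We add two ingredients to the classical counting of columns, which also appears in \cite{CHVVY21}. First, we count only the columns whose last parts have a typical weight. This costs a constant factor, and it prevents any single cell from becoming important early. Second, we move a few cells to a \emph{reserve}, where they receive geometrically decreasing coefficients. The reserve cancels the rounding error of a split up to an exponentially small remainder. Its cells are recruited gradually, so their total cost is bounded.

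\section{The Size of Adaptive Covering Codes}\label{sec:size}
This section proves the following two theorems. We have not tried to optimize the constants.

\begin{theorem}\label{thm:main}
Let $C=2^{23}$. For all $t>2\ell\ge0$,
\[
\max\big\{S(t,\ell),\,1+\log(t-2\ell)\big\}\le K(t,\ell)\le C\cdot S(t,\ell)+\log(t-2\ell).
\]
\end{theorem}
\begin{IEEEproof}
The upper bound is the direct part, and it is proved in Subsection~\ref{sub:direct}. The lower bound is the converse part, and it is proved in Subsection~\ref{sub:converse}.
\end{IEEEproof}

\begin{theorem}\label{thm:small}
There is $f_0>0$ such that, if $0<f=\ell/t\le f_0$, then
\[
K(t,\ell)\le\big(1+O(f\log(1/f))\big)S(t,\ell).
\]
\end{theorem}

We begin with Theorem~\ref{thm:small}, whose proof does not need a reserve.

\subsection{Values of Cells - Basic Construction and Proof of Theorem~\ref{thm:small}}
We extend every function $G:\{0,1\}^t\to\mathbb R$ to shorter words by letting $G(a)$ be the average of $G(ac)$ over all completions $c$ of $a$ to length $t$. Thus, for a word $a$ of length less than $t$,
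\begin{equation}\label{eq:avg}
G(a0)=G(a)+\tfrac12\Delta G(a),\qquad G(a1)=G(a)-\tfrac12\Delta G(a),
\end{equation}
where $\Delta G(a)=G(a0)-G(a1)$. If a cell \emph{carries} $G$ and has history $a$, we call $G(a)$ its \emph{value} and $\Delta G(a)$ its \emph{stake}. The \emph{potential} is the sum of the values of the cells.

Suppose that $G$ is the indicator of the words of weight at most $\ell$ and that $r$ rounds remain. Then $2^rG(a)=V(r,\ell-|a|)$ is the number of admissible continuations of the column, and \eqref{eq:avg} is the recursion behind \cite[Th.~4]{CHVVY21}. We will use other functions in order to obtain smaller stakes.

\begin{lemma}\label{lem:split}
Let $\beta>0$ and let $g\ge0$ be an integer. Assume that $g$ of the cells have stakes $\beta,2\beta,\ldots,2^{g-1}\beta$, and that all other stakes are at most $2^g\beta$ in absolute value. Then there is a split such that, for both answers, the potential changes by at most $\beta/2$.
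\end{lemma}
\begin{IEEEproof}
Let $s_k$ be the stake of cell $k$. By \eqref{eq:avg}, a split $x$ and an answer $b$ change the potential by $\frac12(-1)^b\sum_k(-1)^{x_k}s_k$. Choose the signs one at a time, always making the new term oppose the current partial sum, and leave the $g$ special cells to the end. Before they are reached, the partial sum stays in $[-2^g\beta,2^g\beta]$. Now take the special cells in decreasing order of their stakes. Each of them halves the bound on the partial sum, so the final sum lies in $[-\beta,\beta]$.
\end{IEEEproof}

\begin{example}
For three cells with stakes $7,7,7$, every split allows the opponent to reduce the potential by at least $7/2$. Suppose that three more cells have stakes $4,2,1$. Lemma~\ref{lem:split} with $g=3$ and $\beta=1$ then limits the loss to $1/2$. In this instance the procedure gives $7-7+7-4-2-1=0$.
\end{example}

\begin{construction}\label{con:basic}
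Let $F:\{0,1\}^t\to[0,1]$ vanish on all words of weight greater than $\ell$. For $0\le j<t$, let $\delta_j>0$ be an upper bound on $|\Delta F(a)|$ over the words $a$ of length $t-j-1$. All $n$ cells carry $F$. In the round that is followed by $j$ further rounds, the encoder uses the split of Lemma~\ref{lem:split} with $g=0$ and $\beta=\delta_j$.
\end{construction}

The final potential is at least $nF(\varnothing)-\frac12\sum_j\delta_j$. If this number is positive, then some final history $a$ has $F(a)>0$, and so Construction~\ref{con:basic} is an $(n,t,\ell)$ code.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:small}]
Let $s=\lceil32\ln(1/f)\rceil$. Since $t\ge1/f$, we may choose $f_0\le1/8$ so that $s\le t$ and $(s+32)f\le1/2$. Let $F$ be the indicator of the words of weight at most $\ell$ whose last $s$ entries are zero and whose last $j$ entries have weight at most $j/4$ for all $s<j\le t$.

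Consider a uniformly random word of a given weight $u\le\ell$. Its last $s$ entries contain a one with probability at most $sf$. By \eqref{eq:hoeff}, its last $j$ entries have weight greater than $j/4$ with probability at most $e^{-j/32}$. Since $\sum_{j>s}e^{-j/32}\le32e^{-s/32}\le32f$, we get
\[
F(\varnothing)\ge\frac{1-(s+32)f}{S(t,\ell)}.
\]

If a word lacks $j$ entries, then its value lies in $[0,2^{-j}]$ for $j\le s$. For $j>s$ it lies in $[0,e^{-j/8}]$, by \eqref{eq:hoeff}. Hence we may take $\delta_j=2^{-j}$ and $\delta_j=e^{-j/8}$, respectively, and then $\frac12\sum_j\delta_j\le1+4e^{-s/8}\le1+4f^4$. Construction~\ref{con:basic} gives
\[
K(t,\ell)\le\frac{1+4f^4}{1-(s+32)f}\,S(t,\ell)+1 .
\]
Finally, $t\ge8$ and $d\ge3t/4$, so Lemma~\ref{lem:binom} gives $S(t,\ell)\ge e^{9t/32}\ge t\ge1/f$. The last term is therefore at most $fS(t,\ell)$.
\end{IEEEproof}

\subsection{Reserve Cells - Construction and Direct Part of Theorem~\ref{thm:main}}\label{sub:direct}
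We first assume that $d^2\ge t$. The case $d^2<t$ is reduced to this one at the end of the subsection. Let $w=\lceil t/d\rceil$, so that
\begin{equation}\label{eq:w}
t/d\le w<2t/d .
\end{equation}
Let $J=\lfloor t/w^2\rfloor$. For $a\in\{0,1\}^t$ and $1\le j\le J$, let $\sigma_j(a)$ be the weight of the last $jw^2$ entries of $a$, and let
\[
z_j(a)=\frac{jw^2/2-\sigma_j(a)}{w}.
\]
For a typical word of weight close to $\ell$, the number $z_j$ is roughly between $j/2$ and $j$. We define $F:\{0,1\}^t\to[0,1]$ by
\begin{equation}\label{eq:F}
F(a)=\max\Big\{0,\ \min\Big\{1,\ \frac{\ell+1-|a|}{w},\ \min_{1\le j\le J}\Big(z_j(a)-\frac j4+5\Big),\ \min_{1\le j\le J}\big(2j+5-z_j(a)\big)\Big\}\Big\},
\end{equation}
where the last two terms are omitted if $J=0$. Note that $F$ vanishes on the words of weight greater than $\ell$, and that changing one entry of $a$ changes $F(a)$ by at most $1/w$.

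The \emph{margin} of a word $a$ of length $t-r$ is
\[
\mu(a)=\ell-|a|-r/2 .
\]
This is the extension of the function $\ell-|a|$ from $\{0,1\}^t$ to shorter words. It satisfies $\mu(\varnothing)=-d/2$ and $\Delta\mu=1$. For $i\ge1$ we let
\[
r_i=(6i+40)w^2 .
\]

\begin{lemma}\label{lem:F}
Assume that $d^2\ge t$. Let $a$ be a word of length $t-r$, where $r\ge1$, and let $i\ge1$.
\begin{enumerate}
\item $F(\varnothing)\ge2^{-11}/S(t,\ell)$.
\item $|\Delta F(a)|\le1/w$. If $r>r_i$, then $|\Delta F(a)|\le2^{-i}/w$.
\item If $r=r_i$, then $F(a)\le2^{-i}$. If in addition $F(a)>0$, then $\mu(a)>-(12i+85)w$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $0\le u\le w/16$ be an integer, so $u<t/(8d)$ by \eqref{eq:w}. For $0\le v<u$ we have
\[
\frac{\ell-v}{t-\ell+v+1}=1-\frac{d+2v+1}{t-\ell+v+1}\ge1-\frac{2(d+2v+1)}{t},
\]
and
\[
\sum_{v<u}\frac{2(d+2v+1)}{t}=\frac{2ud+2u^2}{t}<\frac14+\frac{t}{32d^2}<\frac12 .
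\]
The fractions $(\ell-v)/(t-\ell+v+1)$ are the ratios of consecutive binomial coefficients. Hence $u\le\ell$ and
\begin{equation}\label{eq:window}
\binom t{\ell-u}\ge\frac12\binom t\ell .
\end{equation}

Let $a'$ be uniformly distributed on the words of length $t$ and weight $\ell-u$. Then
\[
\mathbb E z_j(a')=\frac j2\cdot\frac{wd}{t}+\frac{ujw}{t}\in\Big[\frac j2,\ j+\frac1{16}\Big],
\]
by \eqref{eq:w} and because $jw^2\le t$. Suppose that one of the two terms of \eqref{eq:F} which involve $z_j$ is smaller than $1$. Then $z_j<j/4-4$ or $z_j>2j+4$, and in both cases $z_j$ differs from its mean by more than $j/4+4$. By \eqref{eq:hoeff}, the probability that this happens for some $j$ is at most
\[
\sum_{j\ge1}2e^{-2(j/4+4)^2/j}\le2e^{-4}\sum_{j\ge1}e^{-j/8}\le16e^{-4}<\frac12 .
\]
If it does not happen, then $F(a')=(u+1)/w$, since $u+1\le w$. We sum over $u$ and use \eqref{eq:window} and Lemma~\ref{lem:binom}, part 1, to get
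\[
2^tF(\varnothing)\ge\sum_{0\le u\le w/16}\frac12\cdot\frac{u+1}{w}\cdot\frac12\binom t\ell\ge\frac1{4w}\cdot\frac{(w/16)^2}{2}\binom t\ell=\frac{w}{2^{11}}\binom t\ell\ge\frac{V(t,\ell)}{2^{11}} .
\]

2) Let $j=6i+40$ and assume that $r_i\le t$, so $j\le J$. Call a word of length at least $r_i$ \emph{light} if its last $r_i$ entries give $z_j>j/4-5$. By \eqref{eq:hoeff}, a uniformly random word is light with probability at most
\begin{equation}\label{eq:light}
e^{-2(j/4-5)^2/j}\le e^{5-j/8}=e^{-3i/4}\le2^{-i}.
\end{equation}
The function $F$ vanishes on all words of length $t$ that are not light.

The stake $\Delta F(a)$ is the average of $F(a0c)-F(a1c)$ over $c\in\{0,1\}^{r-1}$. Each of these differences is at most $1/w$ in absolute value, which proves the first claim. If $r>r_i$, then the difference is zero unless $c$ is light, and \eqref{eq:light} proves the second claim.

3) The bound $F(a)\le2^{-i}$ follows from \eqref{eq:light}. If $F(a)>0$, then $F(ac)>0$ for some completion $c$. By \eqref{eq:F}, $|a|+|c|\le\ell$ and $z_j(ac)<2j+5$, where $j=6i+40$. Therefore $\mu(a)\ge|c|-r/2=-wz_j(ac)>-(12i+85)w$.
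\end{IEEEproof}

We can now describe the code.

\begin{construction}\label{con:reserve}
Assume that $d^2\ge t$, and let $m=\lceil\log d\rceil$ and $\beta=2^{-m}/w$. There are two types of cells. An \emph{ordinary} cell carries the function $F$ of \eqref{eq:F}. A \emph{reserve cell of rank $i$}, where $1\le i\le m$, carries the function $2^{-i}\mu/w$, so its stake is always $2^{-i}/w$.

\textbf{Start:} Take $n_0=\lceil2^{18}S(t,\ell)\rceil$ ordinary cells. For every $i\le m$ with $r_i\ge t$, take one more cell and make it the reserve cell of rank $i$.

\textbf{Recruitment:} For every $i\le m$ with $r_i<t$, do the following when exactly $r_i$ rounds remain. If some ordinary cell has a positive value, turn one such cell into the reserve cell of rank $i$. The cell keeps its history. If there is no such cell, do nothing.

\textbf{Splits:} In every round, use the split of Lemma~\ref{lem:split} with the above $\beta$, where the special cells are the current reserve cells.
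\end{construction}

\begin{lemma}\label{lem:works}
Construction~\ref{con:reserve} is well defined, and its final potential is positive for all answers.
\end{lemma}
\begin{IEEEproof}
We first check the hypothesis of Lemma~\ref{lem:split}. Consider a round at whose beginning $r$ rounds remain. Let $i$ be the largest index in $\{1,\ldots,m\}$ with $r_i<r$, and let $i=0$ if there is none.

If all recruitments so far have succeeded, then the reserve consists of the ranks $i+1,\ldots,m$. Their stakes are $\beta,2\beta,\ldots,2^{m-i-1}\beta$. By Lemma~\ref{lem:F}, part 2, the ordinary stakes are at most $2^{-i}/w=2^{m-i}\beta$ in absolute value. Hence Lemma~\ref{lem:split} applies with $g=m-i$.

If a recruitment has failed, then at that time all ordinary cells had value zero. Since $F\ge0$, their values and stakes are zero from then on, and all later recruitments fail too. The reserve consists of the ranks $i'+1,\ldots,m$ for some $i'\le m$, so Lemma~\ref{lem:split} applies with $g=m-i'$.

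Next we bound the potential. By Lemma~\ref{lem:F}, part 1, the ordinary cells start with total value at least $2^{18}\cdot2^{-11}=128$. By \eqref{eq:w}, the $t$ rounds together reduce the potential by at most
\[
\frac{t\beta}{2}=\frac{t}{2^{m+1}w}\le\frac{d}{2^{m+1}}\le\frac12 .
\]

It remains to account for the reserve. If rank $i$ is present from the start, its initial value is $-2^{-i}d/(2w)$. By \eqref{eq:w} and $r_i\ge t$ we have $d/(2w)<t/w^2\le6i+40$. If rank $i$ is recruited later, then by Lemma~\ref{lem:F}, part 3, a value of at most $2^{-i}$ is replaced by a value greater than $-2^{-i}(12i+85)$. In both cases rank $i$ costs at most $2^{-i}(12i+86)$. Thus the final potential is at least
\[
128-\frac12-\sum_{i\ge1}2^{-i}(12i+86)=128-\frac12-110>0 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:main}]
Assume first that $d^2\ge t$. By Lemma~\ref{lem:works}, some cell ends with a positive value. Whether it is an ordinary cell or a reserve cell, its history has weight at most $\ell$. Hence $K(t,\ell)\le n_0+m\le2^{18}S(t,\ell)+\log d+2$, which is at most $C\cdot S(t,\ell)+\log d$.

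Assume now that $d^2<t$. If $d=1$ then $K(t,\ell)\le2$, so let $d\ge2$. Set $t'=d^2$ and $\ell'=(d^2-d)/2$. Then $t'-2\ell'=d$ and $\ell-\ell'=(t-t')/2$. In the first $t'$ rounds we run Construction~\ref{con:reserve} for $(t',\ell')$. Here $w=d$ and $r_i\ge t'$ for all $i$, so all $m\ge1$ ranks are present from the start. We make two changes.
\begin{itemize}
\item Every ordinary cell has a \emph{twin}, which receives the same bits and is not counted in the potential.
\item There is a second reserve cell of rank $m$. It is counted in the potential, but it is not one of the special cells in Lemma~\ref{lem:split}. This is allowed, since its stake is $\beta$.
\end{itemize}
The reserve cells start with total value $-\frac12\big(2^{-m}+\sum_{i=1}^m2^{-i}\big)=-\frac12$. After $t'$ rounds the potential is therefore at least $128-\frac12-\frac12>0$. There are two cases.

If an ordinary cell has a positive value, then it and its twin have been programmed at most $\ell'$ times each. We give them opposite bits in all remaining rounds. One of them is programmed at most $(t-t')/2$ more times, so it ends with weight at most $\ell$.

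Otherwise the sum of the values of the reserve cells is positive. At this moment the margin of a history with respect to $(t',\ell')$ equals its margin with respect to $(t,\ell)$, and from now on we use the latter. In all remaining rounds we give the bit $0$ to one reserve cell of rank $1$ and the bit $1$ to all other reserve cells. Since $2^{-1}=2^{-m}+\sum_{i=2}^m2^{-i}$, the stakes cancel exactly, and the sum of the reserve values does not change. Hence some reserve cell ends with a positive margin, and its weight is less than $\ell$.

By Lemma~\ref{lem:binom}, part 3, we have $S(t',\ell')<30$ and $S(t,\ell)\ge2$. The number of cells is thus at most $60\cdot2^{18}+m+1\le2^{24}+\log d\le C\cdot S(t,\ell)+\log d$.
\end{IEEEproof}

\begin{remark}
Both barriers in \eqref{eq:F} are used. The lower bound on $z_j$ makes the ordinary stakes decay exponentially in the number of remaining rounds, so a reserve cell with a large coefficient is needed only near the end. The upper bound on $z_j$ guarantees that a cell of positive value is not far behind when it is recruited.
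\end{remark}

\subsection{Counting and Pairing - Converse Part of Theorem~\ref{thm:main}}\label{sub:converse}
Both arguments in this subsection are known, and we include them for completeness. Fix an $(n,t,\ell)$ code.

For each cell, the map from the answer word $b$ to the history of the cell is a bijection of $\{0,1\}^t$. Indeed, $b_1,b_2,\ldots$ can be recovered from the history one after the other. So each cell ends with weight at most $\ell$ for exactly $V(t,\ell)$ answer words. Hence $nV(t,\ell)\ge2^t$, that is, $n\ge S(t,\ell)$.

For the second bound, define the \emph{type} of a split $x$ to be the pair $\{x,\overline x\}$, where $\overline x$ is the complement of $x$. There are $2^{n-1}$ types. The opponent groups the rounds of each type into consecutive pairs. In the first round of a pair it answers arbitrarily. In the second round it answers so that precisely the cells which were not programmed in the first round are programmed. At most $2^{n-1}$ rounds remain unpaired, so every cell is programmed at least $(t-2^{n-1})/2$ times. Therefore $t-2\ell\le2^{n-1}$. This completes the proof of Theorem~\ref{thm:main}.

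\section{A Comparison between the Optimal Mistake Bound and the Binomial Bound}\label{sec:comp}
By Proposition~\ref{prop:equiv} and the converse part of Theorem~\ref{thm:main}, for all $n\ge2$,
\begin{equation}\label{eq:upper}
2\ell+1\le M(n,\ell)\le\min\{B(n,\ell),\,2\ell+2^{n-1}\}.
\end{equation}
The next theorem shows how close $M(n,\ell)$ is to each of the two upper bounds.

\begin{theorem}\label{thm:mistake}
Let $n\ge2$.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that $B(n,\ell)-1\le M(n,\ell)\le B(n,\ell)$ for all $\ell\le c\log n$.
\item Let $0<\epsilon<1$, let $n$ be sufficiently large in terms of $\epsilon$, and let $\ell\le4^{(1-\epsilon)n}$. Then
\[
B\Big(\frac{\epsilon n}{2C},\ell\Big)\le M(n,\ell)\le B(n,\ell)
\qquad\text{and}\qquad
B(n,\ell)-M(n,\ell)=O_\epsilon\Big(1+\sqrt{\frac{\ell}{\log n}}\Big).
\]
In particular, the difference is bounded for $\ell=O(\log n)$. If $n\to\infty$ and $\ell/\log n\to\infty$ within this range, then
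\[
M(n,\ell)=2\ell+(2+o(1))\sqrt{\ell\ln n}.
\]
\item For all $\ell$, $M(n,\ell)-2\ell=\Omega(\min\{2^n,\sqrt\ell\})$. In particular, $M(n,\ell)=2\ell+\Theta(2^n)$ for $\ell\ge4^n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) For $\ell=0$, the $2^t$ words of length $t$ form a code, so $M(n,0)=B(n,0)$. Let $1\le\ell\le c\log n$ and $t=B(n,\ell)-1$. Since $B(n,\ell)\ge\lfloor\log n\rfloor$ and $\log n\ge1/c$, we have $\ell/t\le2c$ when $c$ is small. Choose $c$ so small that $2c\le1/6$ and that Theorem~\ref{thm:small} gives $K(t,\ell)\le\frac32S(t,\ell)$. Then $d/t\ge2/3$, and Lemma~\ref{lem:binom}, part 2, yields
\[
K(t,\ell)\le\tfrac32S(t,\ell)\le S(t+1,\ell)\le n .
\]
By Proposition~\ref{prop:equiv}, $M(n,\ell)\ge t$.

2) Let $n_1=\epsilon n/(2C)$, $t_1=B(n_1,\ell)$, and $d_1=t_1-2\ell$. For large $n$, Lemma~\ref{lem:binom}, part 4, gives $d_1=\Theta(\log n+\sqrt{\ell\log n})$. Hence
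\[
\log d_1\le(1-\epsilon)n+O(\log\log n)\le(1-\epsilon/2)n .
\]
By Theorem~\ref{thm:main}, $K(t_1,\ell)\le Cn_1+(1-\epsilon/2)n=n$, and so $M(n,\ell)\ge t_1$.

Let $B=B(n,\ell)$. For $t\ge t_1$ we have $(t-2\ell)/t\ge d_1/t_1$. By Lemma~\ref{lem:binom}, part 2, every increase of $t$ by one then increases $\ln S(t,\ell)$ by at least $d_1/(2t_1)$. Since $S(t_1+1,\ell)>n_1$ and $S(B,\ell)\le n$, we obtain
\[
B-t_1\le1+\frac{2t_1}{d_1}\ln\frac{2C}{\epsilon}.
\]
The bound on the difference follows, because $t_1/d_1=1+2\ell/d_1=O(1+\sqrt{\ell/\log n})$. If $n\to\infty$ and $\ell/\log n\to\infty$, this difference is $o(\sqrt{\ell\log n})$, and the last claim follows from Lemma~\ref{lem:binom}, part 4.

3) Let $d=\lfloor2^{-30C}\min\{2^n,\sqrt\ell\}\rfloor$. If $d=0$, the claim follows from \eqref{eq:upper}. Otherwise let $t=2\ell+d$. Then $d^2\le t$, so $S(t,\ell)<30$, and Theorem~\ref{thm:main} gives $K(t,\ell)\le30C+\log d\le n$. Thus $M(n,\ell)\ge2\ell+d$. The matching upper bound for $\ell\ge4^n$ is in \eqref{eq:upper}.
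\end{IEEEproof}

\begin{remark}
For $\ell\ge4^n$ and $n\to\infty$, we have $B(n,\ell)-2\ell=\Omega(2^n\sqrt{\log n})$, while $M(n,\ell)-2\ell\le2^{n-1}$. So the base $4$ in part 2 is best possible. In the remaining range $4^{(1-\epsilon)n}<\ell<4^n$, Theorem~\ref{thm:main} still determines the number of experts up to a constant factor. For the number of mistakes, however, Theorem~\ref{thm:mistake} only places $M(n,\ell)-2\ell$ between $\Omega(\sqrt\ell)$ and $O(\sqrt{\ell\log n})$.
\end{remark}

\section{Conclusion}\label{sec:conc}
We have determined the minimum size of adaptive covering codes up to an absolute constant factor, for every length and radius. As a result, the Binomial Weights bound is optimal up to a constant factor in the number of experts for all $\ell\le4^{(1-\epsilon)n}$, and its second-order term is too large once $\ell\ge4^n$. Two questions are left for future research. The first is whether $K(t,\ell)/S(t,\ell)$ tends to $1$ for a fixed ratio $\ell/t\in(0,1/2)$, as it does for $\ell=o(t)$. The second is the exact order of $M(n,\ell)-2\ell$ when $\ell$ is just below $4^n$.

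\appendices
\section{}\label{app}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:binom}]
1) For $1\le i\le\ell$ we have $\binom t{i-1}/\binom ti\le\ell/(t-\ell+1)$. Summing a geometric series gives
\[
V(t,\ell)\le\frac{t-\ell+1}{d+1}\binom t\ell\le\frac{t+1}{d+1}\binom t\ell\le\frac td\binom t\ell .
\]

2) By Pascal's rule, $V(t+1,\ell)=2V(t,\ell)-\binom t\ell$. Hence, by part 1,
\[
\frac{S(t,\ell)}{S(t+1,\ell)}=1-\frac{\binom t\ell}{2V(t,\ell)}\le1-\frac d{2t}.
\]

3) The lower bounds follow from symmetry and from \eqref{eq:hoeff}. For the upper bound, let $P$ be the uniform distribution on $\{0,1\}^t$, and let $Q$ be the product distribution with probability $\ell/t$ of a one. Let $A$ be the set of words of weight at most $\ell$. A binomial distribution with an integer mean has this mean as a median \cite{KB80}, so $Q(A)\ge1/2$. By the data processing inequality, the divergence in nats satisfies
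\[
D(Q\|P)\ge Q(A)\ln\frac1{P(A)}-\ln2\ge\frac12\ln S(t,\ell)-\ln2 .
\]
The divergence of one coordinate is at most its $\chi^2$-divergence, which is $d^2/t^2$. Thus $D(Q\|P)\le d^2/t$, and the bound follows. Note that $4e^2<30$.

4) Let $d_0=B(n,\ell)-2\ell$. Since $S(2\ell+1,\ell)=2$, we have $d_0\ge1$. Part 3, applied at $t=B(n,\ell)$ and at $t=B(n,\ell)+1$, gives
\[
\frac{d_0^2}{2(2\ell+d_0)}\le\ln n\qquad\text{and}\qquad\frac{2(d_0+1)^2}{2\ell+d_0+1}>\ln\frac n4 .
\]
These inequalities imply the first claim. Under the assumptions of the second claim, both values of $t$ satisfy $d/t\to0$ and $d^2/t\to\infty$. In this regime the moderate deviation theorem \cite[Th.~3.7.1]{DZ98} states that $\ln S(t,\ell)=(1+o(1))d^2/(2t)$. Hence $\ln n=(1+o(1))d_0^2/(4\ell)$, as required.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{B79} I. B\'ar\'any, ``On a class of balancing games,'' \emph{J. Combin. Theory Ser. A}, vol.~26, 1979.
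\bibitem{BL25} I. B\'ar\'any and J. Lim, ``Balancing games on unbounded sets,'' preprint, 2025.
\bibitem{B64} E. R. Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. dissertation, MIT, 1964.
\bibitem{Br78} M. Bramson, ``Maximal displacement of branching Brownian motion,'' \emph{Comm. Pure Appl. Math.}, vol.~31, 1978.
\bibitem{CFHW96} N. Cesa-Bianchi, Y. Freund, D. P. Helmbold, and M. K. Warmuth, ``On-line prediction and conversion strategies,'' \emph{Machine Learning}, vol.~25, 1996.
\bibitem{CHVVY21} Y. M. Chee, M. Horovitz, A. Vardy, V. K. Vu, and E. Yaakobi, ``Endurance-limited memories: Capacity and codes,'' arXiv:2109.09932, 2021.
\bibitem{CE10} J. N. Cooper and R. B. Ellis, ``Linearly bounded liars, adaptive covering codes, and deterministic random walks,'' \emph{J. Combinatorics}, vol.~1, 2010.
\bibitem{DZ98} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
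\bibitem{EPY05} R. B. Ellis, V. Ponomarenko, and C. H. Yan, ``The R\'enyi--Ulam pathological liar game with a fixed number of lies,'' \emph{J. Combin. Theory Ser. A}, vol.~112, 2005.
\bibitem{FHMM23} Y. Filmus, S. Hanneke, I. Mehalel, and S. Moran, ``Optimal prediction using expert advice and randomized Littlestone dimension,'' in \emph{Proc. Conf. Learning Theory}, 2023.
\bibitem{H63} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.
\bibitem{KB80} R. Kaas and J. M. Buhrman, ``Mean, median and mode in binomial distributions,'' \emph{Statistica Neerlandica}, vol.~34, 1980.
\bibitem{LW94} N. Littlestone and M. K. Warmuth, ``The weighted majority algorithm,'' \emph{Inform. and Comput.}, vol.~108, 1994.
\bibitem{S77} J. Spencer, ``Balancing games,'' \emph{J. Combin. Theory Ser. B}, vol.~23, 1977.
\bibitem{S92} J. Spencer, ``Ulam's searching game with a fixed number of lies,'' \emph{Theoret. Comput. Sci.}, vol.~95, 1992.
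\bibitem{V90} V. Vovk, ``Aggregating strategies,'' in \emph{Proc. Workshop on Computational Learning Theory}, 1990.
\end{thebibliography}
\end{document}
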